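\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}

\title[Integral Jacobi forms by induction on the index]
{Integral Jacobi forms by induction on the index}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Gritsenko and Wang on the fourteen
generators of the ring of weak Jacobi forms of even weight with integral
Fourier coefficients. It is a single induction on the index, based on
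restriction to $z=0$. Gritsenko's description of the subring of weight zero,
on which the original proof rests, is not used and follows as a corollary.
\end{abstract}
\maketitle

\section{Introduction: Jacobi forms and their values at $z=0$}

Elliptic genera of Calabi--Yau manifolds are weak Jacobi forms whose Fourier
coefficients are indices of elliptic operators, hence integers. For this
reason the arithmetic of Jacobi forms leads to congruences between
characteristic numbers (see \cite{G99a}). Manifolds give forms of weight
zero, and vector bundles over them bring in other weights (see \cite{G99b}).

Over $\CC$, the weak Jacobi forms of even weight and integral index form a
polynomial ring in four variables \cite[\S 9]{EZ85}. The subring
$J^{w,\ZZ}_{2*,*}$ of forms with integral coefficients has fourteen
generators. This was announced by Gritsenko \cite{G99b} and proved by
Gritsenko and Wang \cite[Theorem 3.5]{GW20}. Bauer and Meier \cite{BM25} have
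since computed related rings, with the index stabilised or with $2$ inverted,
from the cohomology of the universal elliptic curve.

The proof in \cite{GW20} matches $q^0$-terms and divides by $\Delta$, until
the problem is reduced to weight zero. There it appeals to
\cite[Theorem 1.9]{G99a}, which is the laborious part. A basis of the module
of $q^0$-terms is built in every index $m$, by recursions that distinguish
the six values of the greatest common divisor $(12,m)$ and involve auxiliary
forms of index $6$, $8$ and $12$. A generator of the ideal of forms without
$q^0$-term is then written as a polynomial in the basic forms. The same
theorem underlies the criterion \cite[Theorem 3.2]{GW20} which shows that the
generators of positive weight are integral.

In this paper we match the value at $z=0$ instead, and divide by the form
$\phi_{-2,1}$ of index one. Over $\CC$ this is a familiar argument. Over
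$\ZZ$ the difficulty is that an integral modular form need not be the value
of an integral Jacobi form of a given index $m$. Two observations settle this.
\begin{enumerate}
\item The basic forms $\phi_{0,3}$ and $\phi_{0,4}$ take the coprime values
$4$ and $3$. It follows that $E_4$, $E_6$ and the constant $12/(12,m)$ are
values of integral polynomials of index $m$ in the generators
(Lemma \ref{lem:lift}).
\item If $c\Delta^n$ is the value of an integral form $\phi$ of index $m$,
then $mc/12$ is a coefficient of $\phi/\Delta^n$, and so is an integer
(Lemma \ref{lem:obstruction}).
\end{enumerate}
Generation follows at once, in all weights together (Theorem \ref{th:main}).
We need no basis of $q^0$-terms and no integrality criterion, and we assume
no structure theorem for Jacobi forms, over $\ZZ$ or over $\CC$. In
\S \ref{Sec:4} we deduce Gritsenko's generators in weight zero.

Several ingredients come from earlier work. Division by $\phi_{-2,1}$ is used
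in \cite{GW20} in weight $2$ and in negative weights, and the pair
$\phi_{0,3}$, $\phi_{0,4}$ serves to raise the index in
\cite[Corollary 3.3]{GW20}. The case $n=0$ of (2) is contained in
\cite[Lemma 1.10]{G99a}, and our proof of (2) is a version of the weight two
argument behind \cite[Lemma 2.2]{GN98} (see also \cite{Bor95}). The exact
sequence defined by restriction to $z=0$ appears over $\CC$ in
\cite[\S 2]{BM25} and in a topological form in \cite[Appendix A]{LY24}. An
induction on the index over $\ZZ$, taking results of \cite{GW20} as input,
occurs in the recent preprint \cite{HML}.

\section{The basic Jacobi forms and division by $\phi_{-2,1}$}

This section fixes the notation and states the classical facts that we
assume. Throughout, $k$ is an even integer, $m\ge 0$ is an integer,
$q=e^{2\pi i\tau}$, $\zeta=e^{2\pi iz}$ and
$$
x=\zeta-2+\zeta^{-1}.
$$

\subsection{Weak Jacobi forms and modular forms}

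\begin{definition}
A \emph{weak Jacobi form} of weight $k$ and index $m$ is a holomorphic
function $\phi=\sum_{n\ge 0,\,l\in\ZZ}f(n,l)q^n\zeta^l$ on $\HH\times\CC$
such that
\begin{align*}
\phi\left(\frac{a\tau+b}{c\tau+d},\frac{z}{c\tau+d}\right)
&=(c\tau+d)^ke^{2\pi im\frac{cz^2}{c\tau+d}}\phi(\tau,z),
&&\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\ZZ),\\
\phi(\tau,z+\lambda\tau+\mu)
&=e^{-2\pi im(\lambda^2\tau+2\lambda z)}\phi(\tau,z),
&&\lambda,\mu\in\ZZ.
\end{align*}
It is \emph{integral} if all $f(n,l)$ are integers. We write $J^w_{k,m}$ for
the space of weak Jacobi forms, $J^{w,\ZZ}_{k,m}$ for the module of integral
ones, and $J^{w,\ZZ}_{2*,*}=\bigoplus_{k,m}J^{w,\ZZ}_{k,m}$.
\end{definition}

The functional equations give
\begin{equation}\label{eq:coeff}
f(n,l)=f(n,-l)=f(n+l+m,\,l+2m).
\end{equation}
In particular $f(n,l)=0$ for $|l|>n+m$, so each $q^n$-term is a symmetric
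Laurent polynomial in $\zeta$. Thus $\phi\in\CC[x][[q]]$, and $\phi$ is
integral exactly when it lies in $\ZZ[x][[q]]$.

Forms of index $0$ do not depend on $z$ and make up the space $M_k$ of
modular forms for $\SL_2(\ZZ)$. The \emph{restriction}
$$
\rho:J^w_{k,m}\to M_k,\qquad \rho(\phi)=\phi(\tau,0),
$$
is the substitution $x=0$. It is multiplicative and preserves integrality.

Let $E_4=1+240q+\cdots$ and $E_6=1-504q+\cdots$ be the Eisenstein series, and
let $\Delta=\eta^{24}=(E_4^3-E_6^2)/1728$. We use the following standard facts.
\begin{enumerate}
\item[(M1)] $M_*=\CC[E_4,E_6]$ is a polynomial ring. The cusp forms are the
multiples of $\Delta$, and the subring of integral forms is
$M_*^\ZZ=\ZZ[E_4,E_6,\Delta]$.
\item[(M2)] If $h\in M_{12n+2}$, then $h/\Delta^n$ has constant term zero.
\end{enumerate}
The second is the residue theorem for the differential $h\Delta^{-n}d\tau$ on
the compact modular curve, whose only possible pole is the cusp.

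\subsection{The generators}\label{Sec:2.2}
The odd theta function
$$
\vartheta(\tau,z)=q^{1/8}(\zeta^{1/2}-\zeta^{-1/2})
\prod_{n\ge1}(1-q^n\zeta)(1-q^n\zeta^{-1})(1-q^n)
$$
vanishes simply along $z\in\ZZ\tau+\ZZ$ and nowhere else. Since
$(1-q^n\zeta)(1-q^n\zeta^{-1})=(1-q^n)^2-q^nx$, we have
\begin{equation}\label{eq:product}
\phi_{-2,1}=\frac{\vartheta^2}{\eta^6}
=x\prod_{n\ge1}\left(1-\frac{q^nx}{(1-q^n)^2}\right)^2\in J^{w,\ZZ}_{-2,1}.
\end{equation}
For $ab=00,01,10$ put
$$
\vartheta_{ab}(\tau,z)=\sum_{n\in\ZZ}(-1)^{bn}q^{(n+a/2)^2/2}\zeta^{n+a/2},
\qquad
\xi_{ab}(\tau,z)=\frac{\vartheta_{ab}(\tau,z)}{\vartheta_{ab}(\tau,0)}.
$$
By the transformation laws of the theta functions, the following formulas
define forms $\phi_{0,m}\in J^w_{0,m}$ (see \cite{GN98}; this expression for
$\phi_{0,2}$ is taken from \cite{GW20}):
\begin{align*}
\phi_{0,1}&=4\textstyle\sum\xi_{ab}(\tau,z)^2
=x+12+(10x^2-24x)q+O(q^2),\\
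\phi_{0,2}&=2\textstyle\sum\xi_{ab}(\tau,2z)
=x+6+(x^3-2x^2-24x)q+O(q^2),\\
\phi_{0,3}&=\vartheta(\tau,2z)^2/\vartheta(\tau,z)^2
=x+4-(2x^3+14x^2+24x)q+O(q^2),\\
\phi_{0,4}&=\vartheta(\tau,3z)/\vartheta(\tau,z)=x+3+O(q).
\end{align*}
The last two are integral by the product formula. The first two are integral
because $\xi_{00}$, $\xi_{01}$ and $2\xi_{10}$ have integral coefficients:
their denominators $\vartheta_{00}(\tau,0)$, $\vartheta_{01}(\tau,0)$ and
$\frac12\vartheta_{10}(\tau,0)$ are integral series with leading
coefficient $1$.

For $k=4,6$ and $m=1,2,3$ let
$$
E_{k,m}=\sum_{l^2\le 4nm}e_{k,m}(n,l)q^n\zeta^l=1+O(q)\in J^w_{k,m}
$$
be the Jacobi--Eisenstein series \cite[\S 2]{EZ85}. We put $E_{k,0}=E_k$ and,
as in \cite{GW20},
\begin{equation}\label{eq:F63}
F_{6,3}=\tfrac12(E_{6,1}\phi_{0,2}-E_6\phi_{0,3})=1+O(q)\in J^w_{6,3}.
\end{equation}
The spaces $M_0$, $M_4$ and $M_6$ are one-dimensional, so the restrictions of
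all these forms can be read off their $q^0$-terms:
\begin{equation}\label{eq:values}
\rho(\phi_{0,m})=12/m,\qquad \rho(E_{k,m})=E_k,\qquad \rho(F_{6,3})=E_6.
\end{equation}

\subsection{The division lemma}

\begin{lemma}\label{lem:div}
Let $\phi\in J^w_{k,m}$.
\begin{enumerate}
\item[(a)] If $\phi_{-2,1}\phi$ is integral, then so is $\phi$.
\item[(b)] If $m\ge1$ and $\rho(\phi)=0$, then
$\phi/\phi_{-2,1}\in J^w_{k+2,m-1}$.
\item[(c)] Suppose that the $q^0$-term of $\phi$ is zero. Then $\phi=0$ if
$k+2m<12$, and $\phi\in\CC\,\Delta\phi_{-2,1}^m$ if $k+2m=12$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:product}, $\phi_{-2,1}$ is $x$ times a unit of $\ZZ[x][[q]]$.

(b) Being even in $z$, the form $\phi$ vanishes to order at least two along
$z=0$, hence along $z\in\ZZ\tau+\ZZ$. So the quotient is holomorphic, and it
satisfies the required functional equations. By \eqref{eq:product} it is
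bounded as $q\to0$ for fixed $z\notin\ZZ$, so it involves no negative powers
of $q$.

(c) If $m\ge1$, then $\rho(\phi)$ is a cusp form of weight $k<12$ and
vanishes. We may therefore divide by $\phi_{-2,1}$. This does not change
$k+2m$, and the $q^0$-term remains zero. After $m$ divisions we reach a cusp
form of weight $k+2m$, and (M1) applies.
\end{proof}

\section{$\ZZ$-structure of the ring of weak Jacobi forms}

Let $\cR$ denote the bigraded ring
$$
\ZZ[E_4,E_6,\Delta,E_{4,1},E_{4,2},E_{4,3},E_{6,1},E_{6,2},F_{6,3},
\phi_{0,1},\phi_{0,2},\phi_{0,3},\phi_{0,4},\phi_{-2,1}].
$$

\subsection{Integrality of the generators}

\begin{lemma}\label{lem:integral}
We have $\cR\subseteq J^{w,\ZZ}_{2*,*}$.
\end{lemma}

\begin{proof}
In each of the following identities the weight plus twice the index is at
most $10$, and the two sides have the same $q^0$-term, namely $x^2$, $x$ or
$2$. They therefore hold by Lemma \ref{lem:div} (c).
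\begin{gather}
\begin{aligned}
\phi_{-2,1}^2E_4&=\phi_{0,1}^2-24\phi_{0,2},&\quad
\phi_{-2,1}^2E_{4,1}&=\phi_{0,1}\phi_{0,2}-18\phi_{0,3},\\
\phi_{-2,1}^2E_{4,2}&=\phi_{0,2}^2-12\phi_{0,4},&
\phi_{-2,1}^2E_{4,3}&=3\phi_{0,2}\phi_{0,3}-2\phi_{0,1}\phi_{0,4},
\end{aligned}\label{eq:wt4}\\
\phi_{-2,1}E_{6,m}=\phi_{0,1}E_{4,m}-12E_{4,m+1}\qquad(m=0,1,2),
\label{eq:wt6}\\
2E_{4,3}=E_{4,1}\phi_{0,2}-E_4\phi_{0,3}.\label{eq:E43}
\end{gather}
Multiplying \eqref{eq:F63} by $\phi_{-2,1}$ and inserting \eqref{eq:wt6} and
\eqref{eq:E43}, we also obtain
\begin{equation}\label{eq:AF}
\phi_{-2,1}F_{6,3}
=\phi_{0,1}E_{4,3}-6(\phi_{0,2}E_{4,2}-\phi_{0,3}E_{4,1}).
\end{equation}
Now apply Lemma \ref{lem:div} (a), first to \eqref{eq:wt4} and then to
\eqref{eq:wt6} and \eqref{eq:AF}.
\end{proof}

\noindent{\bf Remark.}
The forms of weight zero in \eqref{eq:wt4} are called $\psi^{(2)}_{0,m}$ in
\cite{G99a}. The identities \eqref{eq:wt6} for $m=0,1$ and \eqref{eq:E43}
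appear in \cite[\S 3.2]{GW20}.

\subsection{Restriction to $z=0$}
The next lemma produces restrictions of elements of $\cR$. The one after it
shows that the constant obtained cannot be improved, even after
multiplication by a power of $\Delta$.

\begin{lemma}\label{lem:lift}
For every $m$ there are forms $G_0,G_4,G_6\in\cR$ of index $m$ and weights
$0$, $4$, $6$ such that
$$
\rho(G_0)=\frac{12}{(12,m)},\qquad \rho(G_4)=E_4,\qquad \rho(G_6)=E_6.
$$
\end{lemma}

\begin{proof}
For $k\in\{0,4,6\}$ and $0\le i\le3$ let $g_{k,i}$ be the generator of $\cR$
of weight $k$ and index $i$, where $g_{0,0}=1$. Write $m=4s+a=3t+b$ with
$0\le a\le3$ and $0\le b\le2$. We find $G_k$ as a $\ZZ$-linear combination of
the two forms
$$
g_{k,a}\,\phi_{0,4}^s\qquad\text{and}\qquad g_{k,b}\,\phi_{0,3}^t
$$
of index $m$. For $k=4,6$ their restrictions are $3^sE_k$ and $4^tE_k$ by
\eqref{eq:values}, and $(3^s,4^t)=1$. For $k=0$ their restrictions are
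$$
u=3^s\cdot\frac{12}{(12,a)}\qquad\text{and}\qquad
v=4^t\cdot\frac{12}{(12,b)}.
$$
These integers have no prime factors other than $2$ and $3$. The $2$-part of
$u$ is $4/(4,a)=4/(4,m)$, and the $3$-part of $v$ is $3/(3,b)=3/(3,m)$. Hence
$(u,v)$ divides $12/(12,m)$.
\end{proof}

\begin{lemma}\label{lem:obstruction}
Let $m\ge1$, $n\ge0$ and $c\in\ZZ$. If $\phi\in J^{w,\ZZ}_{12n,m}$ and
$\rho(\phi)=c\Delta^n$, then $12/(12,m)$ divides $c$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:div} (b) we can write
$\phi=c\Delta^n(\phi_{0,1}/12)^m+\phi_{-2,1}\psi$ with
$\psi\in J^w_{12n+2,m-1}$. By \eqref{eq:product} we have
$\phi_{-2,1}\equiv x \pmod{x^2}$. Thus in $\CC[x]((q))$
$$
\frac{\phi}{\Delta^n}\equiv c\left(\frac{\phi_{0,1}}{12}\right)^m
+x\,\frac{\rho(\psi)}{\Delta^n}\pmod{x^2}.
$$
By (M2), the $q^0$-term of the right-hand side is $c(1+x/12)^m$. So $mc/12$
is the coefficient of $xq^0$ in $\phi/\Delta^n\in\ZZ[x]((q))$, and $12$
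divides $mc$.
\end{proof}

\subsection{The structure theorem}
We come to the main result, which is \cite[Theorem 3.5]{GW20}.

\begin{theorem}[Gritsenko--Wang]\label{th:main}
The ring $J^{w,\ZZ}_{2*,*}$ is generated over $\ZZ$ by the fourteen forms
$$
E_4,\ E_6,\ \Delta,\ E_{4,1},\ E_{4,2},\ E_{4,3},\ E_{6,1},\ E_{6,2},\
F_{6,3},\ \phi_{0,1},\ \phi_{0,2},\ \phi_{0,3},\ \phi_{0,4},\ \phi_{-2,1}.
$$
There is no algebraic relation over $\CC$ between $E_4$, $E_6$, $\phi_{0,1}$
and $\phi_{-2,1}$. The other ten generators are polynomials over $\QQ$ in
these four, determined by the relations
\begin{align*}
1728\Delta&=E_4^3-E_6^2,\\
24\phi_{0,2}&=\phi_{0,1}^2-E_4\phi_{-2,1}^2,\\
432\phi_{0,3}&=\phi_{0,1}^3-3E_4\phi_{0,1}\phi_{-2,1}^2+2E_6\phi_{-2,1}^3,\\
4\phi_{0,4}&=\phi_{0,1}\phi_{0,3}-\phi_{0,2}^2,\\
12E_{4,1}&=E_4\phi_{0,1}-E_6\phi_{-2,1},\\
12E_{6,1}&=E_6\phi_{0,1}-E_4^2\phi_{-2,1},\\
6E_{4,2}&=E_{4,1}\phi_{0,1}-E_4\phi_{0,2}\\*
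&=\tfrac1{24}(E_4\phi_{0,1}^2-2E_6\phi_{0,1}\phi_{-2,1}+E_4^2\phi_{-2,1}^2),\\
6E_{6,2}&=E_{6,1}\phi_{0,1}-E_6\phi_{0,2}\\*
&=\tfrac1{24}(E_6\phi_{0,1}^2-2E_4^2\phi_{0,1}\phi_{-2,1}
+E_4E_6\phi_{-2,1}^2),\\
2E_{4,3}&=E_{4,1}\phi_{0,2}-E_4\phi_{0,3}
=\tfrac13(E_{4,2}\phi_{0,1}-E_{4,1}\phi_{0,2})\\*
&=\tfrac14(E_{4,2}\phi_{0,1}-E_4\phi_{0,3}),\\
2F_{6,3}&=E_{6,1}\phi_{0,2}-E_6\phi_{0,3}
=\tfrac13(E_{6,2}\phi_{0,1}-E_{6,1}\phi_{0,2})+8\Delta\phi_{-2,1}^3\\*
&=\tfrac14(E_{6,2}\phi_{0,1}-E_6\phi_{0,3})+6\Delta\phi_{-2,1}^3
=2E_{6,3}+\tfrac{288}{61}\Delta\phi_{-2,1}^3.
\end{align*}
In particular,
$J^{w,\ZZ}_{2*,*}\subsetneq
\ZZ[\frac12,\frac13][E_4,E_6,\phi_{0,1},\phi_{-2,1}]$.
\end{theorem}

\begin{proof}
\textbf{(i)} \emph{Generation.} In view of Lemma \ref{lem:integral}, we must
show that every $\phi\in J^{w,\ZZ}_{k,m}$ lies in $\cR$. We use induction on
$m$, the case $m=0$ being (M1). Let $m\ge1$ and take $G_0$, $G_4$, $G_6$ from
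Lemma \ref{lem:lift}. By (M1),
\begin{equation}\label{eq:split}
\rho(\phi)=fE_4+gE_6+c\Delta^n,\qquad
f\in M^\ZZ_{k-4},\quad g\in M^\ZZ_{k-6},\quad c\in\ZZ,
\end{equation}
where the last term is present only if $k=12n\ge0$. In that case
$\phi-fG_4-gG_6$ is an integral form with restriction $c\Delta^n$, so
$c=d\,\rho(G_0)$ with $d\in\ZZ$ by Lemma \ref{lem:obstruction}. Otherwise put
$d=0$. The integral form
$$
\phi-fG_4-gG_6-d\Delta^nG_0
$$
has restriction zero. By Lemma \ref{lem:div} (a), (b) it is the product of
$\phi_{-2,1}$ and an integral form of index $m-1$. The latter lies in $\cR$
by induction, and hence so does $\phi$.

\textbf{(ii)} \emph{Independence.} A non-trivial relation would have a
non-trivial bihomogeneous component
$\sum_{i=j}^mP_i(E_4,E_6)\phi_{-2,1}^i\phi_{0,1}^{m-i}=0$ with $P_j\ne0$.
Dividing by $\phi_{-2,1}^j$ and applying $\rho$ gives
$12^{m-j}P_j(E_4,E_6)=0$, contrary to (M1).

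\textbf{(iii)} \emph{Relations.} The first is classical. In the next eight,
the weight plus twice the index is at most $10$, and all members have the
$q^0$-term
$$
24(x+6),\quad 432(x+4),\quad 4(x+3),\quad 12,\quad 12,\quad 6,\quad 6,\quad 2,
$$
respectively. So these relations follow from Lemma \ref{lem:div} (c).

The four expressions for $2F_{6,3}$, of which the first is the definition,
have $q^0$-term $2$. By Lemma \ref{lem:div} (c) they differ by multiples of
$\Delta\phi_{-2,1}^3=x^3q+O(q^2)$, and it remains to compare the coefficients
of $x^3q$. Denote this coefficient by $L$. The relations already proved,
together with $\phi_{-2,1}=x-2x^2q+O(q^2)$, give
\begin{align*}
E_{6,1}&=1+(x^2-84x-504)q+O(q^2),\\
E_{6,2}&=1-(10x^2+168x+504)q+O(q^2).
\end{align*}
Therefore $e_{6,1}(1,1)=-88$ and
$$
L(E_{6,1}\phi_{0,2})=2,\qquad L(E_6\phi_{0,3})=-2,\qquad
L(E_{6,2}\phi_{0,1})=-10.
$$
For $E_{6,3}$ we use the Hecke relation $(1+3^5)E_{6,3}=E_{6,1}|V_3$ of
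\cite[\S 4]{EZ85}, which for $3\nmid n$ says that
$244\,e_{6,3}(n,l)=e_{6,1}(3n,l)$. The $q^1$-term of $E_{6,3}$ has degree at
most $3$ in $x$, and $e_{6,1}(3,3)=e_{6,1}(1,1)$ by \eqref{eq:coeff}. Hence
$L(E_{6,3})=e_{6,3}(1,3)=-\frac{88}{244}=-\frac{22}{61}$. The values of $L$
on the four expressions are thus
$$
2+2,\qquad \tfrac13(-10-2)+8,\qquad \tfrac14(-10+2)+6,\qquad
-\tfrac{44}{61}+\tfrac{288}{61},
$$
and each equals $4$.

Finally, the first equalities of the ten relations, read in order, place all
generators in $\ZZ[\frac12,\frac13][E_4,E_6,\phi_{0,1},\phi_{-2,1}]$. The
inclusion is strict because the constant $\frac12$ is not an integral form.
\end{proof}

\section{The image of the restriction and the ring of weight zero}
\label{Sec:4}

We end with two consequences. The first is immediate from Lemmas
\ref{lem:lift} and \ref{lem:obstruction}, since every element of $M_k^\ZZ$
can be written as in \eqref{eq:split}.

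\begin{corollary}
Let $m\ge1$. If $k=12n\ge0$, the cokernel of
$\rho:J^{w,\ZZ}_{k,m}\to M^\ZZ_k$ is cyclic of order $12/(12,m)$ and is
generated by $\Delta^n$. For all other even $k$ this map is surjective.
\end{corollary}

The second is the generation statement of \cite[Theorem 1.9]{G99a}, from
which the proof in \cite{GW20} starts.

\begin{corollary}[Gritsenko]
The integral weak Jacobi forms of weight zero and integral index form the
ring $\ZZ[\phi_{0,1},\phi_{0,2},\phi_{0,3},\phi_{0,4}]$.
\end{corollary}

\begin{proof}
A monomial of weight zero in the fourteen generators is a product of forms
$\phi_{0,i}$ and forms $\phi_{-2,1}^{k/2}g$, where $g$ is a generator of
weight $k>0$. For $k=4,6$ these factors lie in
$\ZZ[\phi_{0,1},\dots,\phi_{0,4}]$ by \eqref{eq:wt4}, \eqref{eq:wt6} and
\eqref{eq:AF}. In particular,
$$
\phi_{-2,1}^2E_4=\phi_{0,1}^2-24\phi_{0,2},\qquad
\phi_{-2,1}^3E_6=\phi_{0,1}^3-36\phi_{0,1}\phi_{0,2}+216\phi_{0,3}.
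$$
Substituting these into $1728\Delta=E_4^3-E_6^2$ and using
$4\phi_{0,4}=\phi_{0,1}\phi_{0,3}-\phi_{0,2}^2$, we find for the remaining
factor
\[
\phi_{-2,1}^6\Delta=-\phi_{0,1}^2\phi_{0,4}
+9\phi_{0,1}\phi_{0,2}\phi_{0,3}-8\phi_{0,2}^3-27\phi_{0,3}^2.\qedhere
\]
\end{proof}

\end{document}
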